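\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\se}{\setminus}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\B}{\mathscr B}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\Rt}{\operatorname{Re}}

\begin{document}
\title{\bf Uniqueness in inverse scattering problems with phaseless far-field data at a fixed frequency: removing the reference ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study uniqueness in three-dimensional inverse acoustic scattering when only intensities of far-field patterns are measured at one frequency. Xu, Zhang and Zhang ({\em SIAM J. Appl. Math.} {\bf 78} (2018), 3024--3039) obtained uniqueness from superpositions of two plane waves by placing a known ball next to the scatterer, and asked whether the ball is necessary. We prove that it is not needed for impenetrable scatterers. The data determine any Lipschitz obstacle together with its Dirichlet, impedance or mixed boundary condition, and any sound-soft or sound-hard locally rough surface together with its type. We also remove the ball for complex-valued $L^\infty$ refractive indices satisfying a local condition at the edge of the support. In all three problems, one of the two families of measurements used so far can be dropped under a nondegeneracy condition that can be checked from the other.
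\end{abstract}

\section{Introduction}

In optics, radar and acoustic imaging, the intensity of a wave is usually much easier to measure than its phase. This paper treats the recovery of a scatterer from the modulus of its far-field pattern at a fixed wave number. The scatterer is a bounded obstacle, an inhomogeneous medium or a locally rough surface.

With the phase available, the uniqueness theory is classical \cite{CK,Kirsch}. Without it there is an immediate obstruction: for one incident plane wave, translating the scatterer does not change the modulus of the far-field pattern \cite{KR}. Zhang and Zhang \cite{ZZ} proposed superpositions of two plane waves to overcome this.

The first uniqueness theorems for such incident fields are due to Xu, Zhang and Zhang \cite{XZZ1}. They use the spectrum of the far-field operator and need the physical nature of the scatterer in advance: an obstacle must be known to be sound-soft, or known to have a real impedance, and the contrast of a medium must be real, of known sign and bounded away from zero. In \cite{XZZ2} the same authors dispensed with these assumptions, and also treated rough surfaces of known type, at the price of adding a known ball outside a known region containing the scatterer. Uniqueness without the ball is posed there as an open problem. Related results rely on a reference object \cite{JLZ,XZZ3,ZG}, on incident point sources \cite{SZG}, or on near-field measurements \cite{X}; see also the recent account in \cite{CX}. To our knowledge, \cite{XZZ1} has remained the best result for plane waves and far-field intensities without a reference object.

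Our purpose is to prove uniqueness with no reference object and no advance knowledge of the physical nature of the scatterer.
\begin{itemize}
\item Theorem \ref{ot} settles the problem for obstacles. The boundary need only be Lipschitz, and the impedance may be any admissible complex $L^\infty$ function.
\item Theorem \ref{mt} treats media, which may be absorbing and may have a contrast of changing sign. It contains \cite[Theorem 4.1]{XZZ2}. It requires a condition near the edge of the support, so the problem for arbitrary $L^\infty$ media is not settled here.
\item Theorem \ref{lt} settles the problem for sound-soft and sound-hard locally rough surfaces, and determines the type as well.
\end{itemize}
Moreover, the intensities for single plane waves, which are part of the data in \cite{XZZ2}, are not needed when the backscattering in the fixed direction is nonzero and the corresponding far-field pattern is not constant.

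As observed in \cite{XZZ1}, the data determine the far-field pattern up to a unimodular constant $c$ and complex conjugation. The link between conjugation and reflection of the scatterer is taken from \cite{XZZ2}. The difficulty is to show that $c=1$, which fails in the Born approximation, so the proof has to use multiple scattering. For obstacles we derive an exact identity between pairs of boundary points, which no closed surface satisfies if $c\ne1$. For media we show that double scattering couples the contrast to the curvature of the boundary. We also use singular sources in the manner of Isakov \cite{Is} and Kirsch and Kress \cite{KK}, the factorization of Lee and Uhlmann \cite{LU}, and a Riccati equation of the kind used in layer stripping \cite{SCII}.

Section \ref{sec2} describes the direct problems and the information contained in the data. Obstacles, media and rough surfaces are treated in Sections \ref{o}, \ref{m} and \ref{lrs}. Section \ref{con} contains concluding remarks.

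\section{The direct scattering problems}\label{sec2}

Fix $k>0$ and put
\[
\Phi_{\pm k}(x,z)=\Phi^z_{\pm k}(x):=\frac{e^{\pm ik|x-z|}}{4\pi|x-z|}.
\]
Note that $\Phi_k-\Phi_{-k}$ is smooth on $\R^3\times\R^3$. A solution of the Helmholtz equation $\Delta u+k^2u=0$ is \emph{radiating} if it satisfies the Sommerfeld condition. It then behaves like $|x|^{-1}e^{ik|x|}u^\infty(\hat x)$ at infinity, where $\hat x=x/|x|$. For each model we write $u^s$ for the field scattered by an incident field $u$, and we introduce a bilinear form $T$. Well-posedness of the three problems is standard \cite{CC,CK,Kirsch,M,W}.

\emph{Obstacles.} Let $D$ be a nonempty bounded open set with Lipschitz boundary, outward normal $\nu$ and connected exterior. Let $\pa D=\G_D\cup\Pi\cup\G_I$ be a Lipschitz dissection, in which either of the open parts $\G_D,\G_I$ may be empty. Set
\[
\B u=u\ \text{ on }\G_D,\qquad \B u=\pa_\nu u+\eta u\ \text{ on }\G_I,\qquad \eta\in L^\infty(\G_I),\ \ \I\eta\ge0 .
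\]
For $u\in H(D):=\{u\in H^1(D):\Delta u+k^2u=0\}$, the field $u^s$ is the radiating solution outside $D$ with $\B u^s=-\B u$. For $u,v\in H(D)$ define
\[
T(u,v):=[u^s,v],\qquad [f,g]:=\int_{\pa D}(f\pa_\nu g-g\pa_\nu f)\,ds .
\]
Since $[u,v]=[u^s,v^s]=[u+u^s,v+v^s]=0$, the form $T$ is symmetric.

\emph{Media.} Let $n\in L^\infty(\R^3)$ satisfy $\Rt n>0$, $\I n\ge0$ and $n=1$ outside $\ov D$, where $D$ is a bounded open set with connected exterior. Put $V=k^2(n-1)$. For $u\in L^2_{\rm loc}$, the field $u^s\in H^2_{\rm loc}$ solves the Lippmann--Schwinger equation $u^s=\Phi_k*(V(u+u^s))$. The form
\[
T(u,v):=\int V(u+u^s)v\,dx
\]
is symmetric and bounded on $L^2(\ov D)\times L^2(\ov D)$.

\emph{Locally rough surfaces.} Let $\G$ be the graph of a compactly supported $h\in C^2(\R^2)$, let $D_+$ be the region above it, and let $\nu$ be the upward normal. Put $\epsilon=-1$, $\B u=u$ if $\G$ is sound-soft, and $\epsilon=1$, $\B u=\pa_\nu u$ if it is sound-hard. Write $x'=(x_1,x_2,-x_3)$, and let the ball $B_R=\{|x|<R\}$ contain the nonflat part of $\G$. An incident field, including its reflection by the plane $x_3=0$, is a solution $u$ near $\ov{B_R}$ with $u(x')=\epsilon u(x)$. The field $u^s$ is the radiating solution in $D_+$ with $\B u^s=-\B u$ on $\G\cap B_R$ and $\B u^s=0$ on the rest of $\G$. Outside $B_R$ it extends by reflection with parity $\epsilon$. The form
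\[
T(u,v):=\int_{\pa B_R\cap\{x_3>0\}}(u^s\pa_r v-v\pa_r u^s)\,ds
\]
is again symmetric by Green's formula. We put $\Psi^z_{\pm k}(x)=\Psi_{\pm k}(x,z):=\Phi_{\pm k}(x,z)+\epsilon\Phi_{\pm k}(x,z')$.

For obstacles and media let $e_d(x)=e^{ikx\cdot d}$ and $X=\Sp^2$. For surfaces let $e_d(x)=e^{ikx\cdot d}+\epsilon e^{ikx'\cdot d}$ and $X=\{\hat x\in\Sp^2:\hat x_3>0\}$. Let $u^\infty(\cdot,d)$ be the far-field pattern of $e_d^s$. Green's representation formula and the energy identity give
\begin{gather}
u^s(x)=T(u,\Phi_k^x),\qquad x\notin\ov D,\label{rep}\\
4\pi u^\infty(\hat x,d)=T(e_d,e_{-\hat x}),\qquad
\I T(e_d,\ov{e_d})\ge k\|u^\infty(\cdot,d)\|^2_{L^2(X)}.\label{far}
\end{gather}
For surfaces, \eqref{rep} holds with $\Psi_k^x$ in place of $\Phi_k^x$ and $|x|>R$. By \eqref{far}, $u^\infty(\hat x,-\hat y)$ is real analytic and symmetric in $(\hat x,\hat y)$.

The incident field $e_d+e_{d_0}$ has the far-field pattern $u^\infty(\hat x;d,d_0)=u^\infty(\hat x,d)+u^\infty(\hat x,d_0)$. Fix $d_0\in-X$ arbitrarily. We say that two scatterers, indexed by $j=1,2$, satisfy \textbf{condition (H)} if
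\begin{equation}\label{m=}
|u_1^\infty(\hat x;d,d_0)|=|u_2^\infty(\hat x;d,d_0)|\qquad\forall\hat x\in X,\ d\in-X,
\end{equation}
and \emph{at least one} of the following holds:
\begin{gather}
|u_1^\infty(\hat x,d)|=|u_2^\infty(\hat x,d)|\qquad\forall\hat x\in X,\ d\in-X;\label{r=}\\
u_1^\infty(-d_0,d_0)\ne0\quad\text{and}\quad u_1^\infty(\cdot,d_0)\text{ is not constant}.\label{nd}
\end{gather}
The hypothesis in \cite{XZZ2} is \eqref{m=} together with \eqref{r=}. Condition \eqref{nd} can be read off from the data in \eqref{m=}: it says that $|u_1^\infty(-d_0;d_0,d_0)|\ne0$ and that $|u_1^\infty(\cdot\,;d_0,d_0)|$ and $|u_1^\infty(-d_0;\cdot,d_0)|$ are not both constant. By analyticity, it suffices to assume \eqref{m=} and \eqref{r=} on a nonempty open set of pairs $(\hat x,d)$.

The next lemma is essentially due to \cite{XZZ1} in the case \eqref{r=}.

\begin{lemma}\label{phase}
Assume (H) and $u_1^\infty(\cdot,d_0)\not\equiv0$. Then there is a constant $c$ with $|c|=1$ such that either $u_1^\infty=cu_2^\infty$ or $u_1^\infty=c\,\ov{u_2^\infty}$ on $X\times(-X)$.
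\end{lemma}

\begin{proof}
If $p,q$ are real analytic on a connected manifold, $|p|=|q|$ and $\Rt p=\Rt q$, then $(q-p)(q-\ov p)=0$. Hence
\begin{equation}\label{alt}
q\equiv p\quad\text{or}\quad q\equiv\ov p .
\end{equation}
For $x,y\in X$ put $a_j(x,y)=u_j^\infty(x,-y)$, $y_0=-d_0$, $f_j(x)=a_j(x,y_0)$ and $g_j(x,y)=a_j(x,y)+f_j(x)$. Then $|g_1|=|g_2|$, and $y=y_0$ gives $|f_1|=|f_2|$. We are free to conjugate $a_j$ and to multiply it by a unimodular constant.

Suppose \eqref{r=} holds. Then \eqref{alt} applies to the functions $a_j(x,y)\ov{f_j(x)}$, and we may assume that they are equal. So $a_1(x,y)=\lambda(x)a_2(x,y)$, where $\lambda$ is continuous and unimodular on $\{f_1\ne0\}$. By symmetry, $\lambda(x)=\lambda(y)$ on the dense set where $a_2(x,y)f_1(x)f_1(y)\ne0$. Thus $\lambda$ is constant.

Suppose \eqref{nd} holds, and normalize so that $f_1(y_0)=f_2(y_0)=\rho>0$. Taking $x=y_0$ gives $|f_1+\rho|=|f_2+\rho|$. By \eqref{alt} we may assume $f_1=f_2=:f$. Put $b(x,y)=f(x)-f(y)$, so that $b\not\equiv0$. Since $g_j(y,x)=g_j(x,y)-b(x,y)$, we have $|g_1-b|=|g_2-b|$, and \eqref{alt} applies to the functions $g_j\ov b$. If $g_2\ov b=g_1\ov b$, then $a_2=a_1$. Otherwise $g_2\ov b=\ov{g_1}\,b$. At $y=y_0$ this reads $f(\ov f-\rho)=\ov f(f-\rho)$, so $f$ is real. Then $b$ is real and $a_2=\ov{a_1}$.
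\end{proof}

For surfaces, $u_j^\infty(\cdot,d_0)$ extends analytically to $\Sp^2$ with parity $\epsilon_j$. Either alternative of Lemma \ref{phase} therefore forces $\epsilon_1=\epsilon_2$.

We now bring the two alternatives into one form. In the first, put $k_2=k$. In the second, put $k_2=-k$ and define $f^\dagger(x)=\ov{f(\sigma x)}$, where $\sigma x=-x$ for obstacles and media, and $\sigma x=(-x_1,-x_2,x_3)$ for surfaces. Replace the second scatterer by its image under $\sigma$, with coefficient $\eta_2^\dagger$ or $n_2^\dagger$, and define its scattered fields and its form $T_2$ with the incoming radiation condition. The new form is $\ov{T_2(u^\dagger,v^\dagger)}$ in terms of the old one. It is symmetric and satisfies \eqref{rep} with $k_2$ in place of $k$. Since $e_d^\dagger=e_d$ (for surfaces, $e_d^\dagger=\epsilon e_d$), in both alternatives we obtain
\begin{equation}\label{T}
T_1(e_d,e_\theta)=c\,T_2(e_d,e_\theta)\qquad\forall d,\theta\in\Sp^2 .
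\end{equation}
This convention is used in all the proofs below. For obstacles and media, $\Om$ denotes the unbounded component of $\R^3\se(\ov{D_1}\cup\ov{D_2})$ after the replacement.

\begin{lemma}\label{red}
Under the assumptions of Lemma \ref{phase} the following hold.
\begin{enumerate}
\item[(i)] $T_1(u,v)=cT_2(u,v)$ whenever $u$ and $v$ are of the form $\Phi^z_{\pm k}$ with $z\in\Om$ (for surfaces, $\Psi^z_{\pm k}$ with $|z|>R$).
\item[(ii)] If $c=1$, then $k_2=k$. Thus no replacement was made, and $u_1^\infty=u_2^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(T_1-cT_2)(u,e_\theta)=0$ for all $\theta$. Then $z\mapsto(T_1-cT_2)(u,\Phi^z_{\pm k})$ is a radiating or incoming solution in $\Om$ with zero far-field pattern, so it vanishes by Rellich's lemma. Apply this first to $u=e_d$ and then, by symmetry of the forms, to $u=\Phi_{\pm k}^z$. The same argument works for $\Psi$. This proves (i).

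If $k_2=-k$, then \eqref{far} gives $\I T_2(e_{d_0},\ov{e_{d_0}})\le0<\I T_1(e_{d_0},\ov{e_{d_0}})$. Since $\ov{e_{d_0}}=e_{-d_0}$, this contradicts \eqref{T} with $c=1$.
\end{proof}

\section{Uniqueness for inverse obstacle scattering}\label{o}

Let $D_j$, $j=1,2$, be obstacles as in Section \ref{sec2}, with boundary conditions $\B_j$ given by $\G_{D,j}$, $\G_{I,j}$ and $\eta_j$. A second subscript on $\B_j$ indicates the variable in which it acts.

\begin{theorem}\label{ot}
If two obstacles satisfy condition (H), then $D_1=D_2$ and $\B_1=\B_2$.
\end{theorem}

\begin{proof}
If $u_1^\infty(\cdot,d_0)\equiv0$, then $\B_1e_{d_0}=0$ by Rellich's lemma. Hence $\G_{D,1}=\emptyset$ and $\eta_1=-ikd_0\cdot\nu$, so $d_0\cdot\nu\le0$ almost everywhere. As $\int_{\pa D_1}d_0\cdot\nu\,ds=0$, we get $d_0\cdot\nu=0$, and then $|D_1|=\int_{\pa D_1}(d_0\cdot x)(d_0\cdot\nu)\,ds=0$. This is impossible, so Lemmas \ref{phase} and \ref{red} apply.

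\emph{Step 1: $D_1=D_2$.} Suppose there is $x_0\in\pa\Om\se\ov{D_2}$. Then $x_0\in\pa D_1$. Choose a neighbourhood $U$ of $x_0$ such that $\ov U\cap\ov{D_2}=\emptyset$ and $U\se\ov{D_1}$ is connected, and hence contained in $\Om$. For $x,z\in U\se\ov{D_1}$, the field scattered by $D_1$ from $\Phi_k^z$ takes at $x$ the value
\[
T_1(\Phi_k^z,\Phi_k^x)=cT_2(\Phi_k^z,\Phi_k^x).
\]
The right-hand side is smooth on $\ov U\times\ov U$. The boundary condition therefore gives $|\B_{1,x}\Phi_k(x,z)|\le C$ for almost all $x\in\pa D_1\cap U$ and all $z\in U\se\ov{D_1}$. (The null set can be taken independent of $z$, by continuity in $z$.) This fails for $z=x+t\nu(x)$, $t\downarrow0$.

Hence $\pa\Om\subset\ov{D_2}$, and $\Om=\R^3\se\ov{D_2}$ by connectedness. The same argument with the indices exchanged and $\Phi_{k_2}$ in place of $\Phi_k$ gives $\Om=\R^3\se\ov{D_1}$. We write $D$ for $D_1=D_2$.

\emph{Step 2: an identity on $\pa D\times\pa D$.} We first show that
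\begin{equation}\label{HD}
T_1(u,v)=cT_2(u,v)\qquad\forall u,v\in H(D).
\end{equation}
Let $u\in H(D)$ be such that this holds for all $v=e_\theta$, and put $w=u_1^s-cu_2^s$. The potential $P(x)=[w,\Phi_k^x]$ has zero far-field pattern, so it vanishes outside $D$. By the jump relations, $w$ has the same Cauchy data as $-P|_D\in H(D)$. Thus $[w,v]=0$ for all $v\in H(D)$. Applying this to $u=e_d$ and then, by symmetry, to arbitrary $u$ gives \eqref{HD}.

Put $k_1=k$. For a Lipschitz function $\varphi_j$ with compact support in $\G_{D,j}\cup\G_{I,j}$, define
\[
P_j(x)=\int_{\pa D}\varphi_j(y)\,\B_{j,y}\Phi_{k_j}(x,y)\,ds(y),\qquad v_j=-P_j|_D\in H(D).
\]
By the jump relations, the Cauchy data of $P_j|_{\R^3\se\ov D}$ and of $v_j$ add up to
\begin{equation}\label{cd}
(0,-\varphi_j)\ \text{ on }\G_{D,j},\qquad(\varphi_j,-\eta_j\varphi_j)\ \text{ on }\G_{I,j}.
\end{equation}
These data satisfy the boundary condition $\B_j$. So $P_j|_{\R^3\se\ov D}$ is the field scattered by the $j$th obstacle from $v_j$, and
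\[
T_j(v_j,v)=\int_{\pa D}\varphi_j\,\B_jv\,ds\qquad\forall v\in H(D).
\]
Take $\varphi_1,\varphi_2$ with disjoint supports. The equality $T_1(v_1,v_2)=cT_2(v_2,v_1)$ becomes
\[
\iint\varphi_1(x)\varphi_2(y)\,\B_{1,x}\B_{2,y}(\Phi_{k_2}-c\Phi_k)(x,y)\,ds(x)\,ds(y)=0 .
\]
Consequently,
\begin{equation}\label{ker}
\B_{1,x}\B_{2,y}(\Phi_{k_2}-c\Phi_k)(x,y)=0\qquad\text{for a.e. }(x,y)\in\pa D\times\pa D .
\end{equation}

\emph{Step 3: $c=1$.} Suppose $c\ne1$ and write $r=|x-y|$. Then $\Phi_{k_2}-c\Phi_k$ is a nonzero multiple of
\[
\psi(r)=\phi(r)/r,\qquad\phi(r)=\cos kr+\beta\sin kr,
\]
for some $\beta\in\mathbb C$. The zeros of $\psi$ and $\psi'$ are countable, and the pairs $(x,y)$ for which $r$ is such a zero form a null set in $\pa D\times\pa D$. Indeed, two distinct spheres of a given radius meet in a set of zero area, so only countably many of them meet $\pa D$ in positive area, and Fubini's theorem applies. There are three cases.

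(a) \emph{Both $\G_{D,1}$ and $\G_{D,2}$ are nonempty.} Then \eqref{ker} gives $\psi(r)=0$ on a set of positive measure, a contradiction.

(b) \emph{$\G_{I,1}\cap\G_{I,2}\ne\emptyset$.} On this open set, with $\omega=(x-y)/r$, identity \eqref{ker} gives
\[
\nu(x)\cdot\nu(y)-3(\nu(x)\cdot\omega)(\nu(y)\cdot\omega)=O(r)\qquad\text{a.e.}
\]
Choose $y$ such that this holds for almost all $x$, $\pa D$ has a tangent plane at $y$, and $\nu$ is approximately continuous at $y$. Along a suitable sequence $x\to y$ the left-hand side tends to $1$, a contradiction.

(c) \emph{One obstacle is sound-soft, and the other has an impedance $\eta$ on all of $\pa D$.} This is the only remaining case. For almost every $y$, identity \eqref{ker} gives
\begin{equation}\label{DI}
r^{-1}\psi'(r)\,\nu(y)\cdot(y-x)+\eta(y)\psi(r)=0\qquad\forall x\in\pa D\se\{y\}.
\end{equation}
For small $r$ this reads
\begin{equation}\label{F}
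\nu(y)\cdot(y-x)=\eta(y)F(r),\qquad F(r):=\frac{r^2\phi(r)}{\phi(r)-r\phi'(r)}=r^2+O(r^3).
\end{equation}
The function $F$ is analytic near $0$, and $F\not\equiv r^2$ because $\phi'\not\equiv0$.

Suppose $\eta(y)\ne0$ for one such $y$. By \eqref{F}, $\eta(y)F(r)$ is real for all small $r\ge0$. By the implicit function theorem, the equation in \eqref{F} defines near $y$ a $C^2$ surface which is $C^\infty$ away from $y$. Near $y$ the Lipschitz surface $\pa D$ is contained in this surface, so the two coincide. Let $U$ be a small connected punctured neighbourhood of $y$ in $\pa D$. At almost every point of $U$, formula \eqref{F} with that point in place of $y$ shows that all normal curvatures are equal. By continuity $U$ is totally umbilical, so it lies on a plane or a sphere. Hence $\nu(y)\cdot(y-x)=\gamma r^2$ on $U$ for a constant $\gamma$. Comparison with \eqref{F} gives $F\equiv r^2$, a contradiction.

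Thus $\eta=0$ almost everywhere, and \eqref{DI} gives $\nu(y)\cdot(y-x)=0$ for almost all $(x,y)$. This contradicts $\int_{\pa D}\nu(y)\cdot(y-x)\,ds(y)=3|D|$. Therefore $c=1$.

\emph{Step 4: $\B_1=\B_2$.} By Lemma \ref{red}(ii), no replacement was made. By \eqref{HD} and \eqref{rep}, the two obstacles scatter every $u\in H(D)$ in the same way. So the data \eqref{cd} for $j=1$ also satisfy the condition $\B_2$. Taking $\varphi_1$ supported in $\G_{I,1}$, we see that $\G_{I,1}\cap\G_{D,2}=\emptyset$ and that $\eta_1=\eta_2$ almost everywhere on $\G_{I,1}$. Exchanging the indices completes the proof.
\end{proof}

\begin{remark}
An obstacle together with a sound-soft reference ball is again an obstacle in our sense. So Theorem \ref{ot} contains \cite[Theorem 3.1]{XZZ2}, as well as the three-dimensional obstacle theorems of \cite{XZZ1}.
\end{remark}

\section{Uniqueness for inverse medium scattering}\label{m}

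Let $n_j$, $D_j$ and $V_j$, $j=1,2$, describe two media as in Section \ref{sec2}. Call $x_0\in\pa D_j$ \emph{regular} if, near $x_0$, the set $D_j$ is one side of a $C^\infty$ surface, $n_j|_{D_j}$ is $C^\infty$ up to this surface, and $\pa_\nu^l(n_j-1)(x_0)\ne0$ for some $l\ge0$. Thus the contrast may jump or may vanish to a finite order. Regularity is an open condition on $\pa D_j$. An \emph{outermost point} of $D_j$ is a point of $\ov{D_j}$ at maximal distance from the origin.

\begin{theorem}\label{mt}
Let two media satisfy condition (H), with $u_1^\infty(\cdot,d_0)\not\equiv0$. Then $n_1=n_2$ in each of the following cases.
\begin{enumerate}
\item[(a)] All points of $\pa D_1$ and $\pa D_2$ are regular, and $\pa D_1$ is not a finite union of spheres.
\item[(b)] The outermost points of $D_1$ and $D_2$ are regular, and $D_1$ has an outermost point no neighbourhood of which in $\pa D_1$ lies on a sphere.
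\item[(c)] The outermost points of $D_1$ and $D_2$ are regular, and $n_j|_{D_j}$ is constant near each outermost point of $D_j$, $j=1,2$.
\end{enumerate}
\end{theorem}

Away from the points mentioned, the $n_j$ are arbitrary admissible $L^\infty$ functions. The hypotheses are unchanged by the replacement made in Section \ref{sec2}. The proof rests on a local lemma.

\begin{lemma}\label{local}
Under the assumptions of Lemma \ref{phase}, suppose that near some point $\Om$ is one side of a small $C^\infty$ surface $\Sigma$. Use normal coordinates $(y,t)$, $y\in\Sigma$, with $t<0$ in $\Om$. Suppose that $V_1,V_2$ are $C^\infty$ for small $t\ge0$ and that, for some $N\ge0$,
\[
V_j=a_j(y)t^N+O(t^{N+1}),\qquad(a_1,a_2)\not\equiv(0,0).
\]
Then $a_1=ca_2$. Moreover, $c=1$ if $\Sigma$ has no umbilical point, or if $V_1$ and $V_2$ are constant for small $t>0$.
\end{lemma}

\begin{proof}
All operators below are properly supported classical pseudodifferential operators in $y$, depending smoothly on $t\ge0$ and taken modulo smoothing operators. A prime denotes $\pa_t$.

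\emph{Step 1: reflection operators.} Write $\Delta=\pa_t^2+H\pa_t+\Delta_t$, where $\Delta_t$ is the Laplacian of the parallel surface and $H$ is a smooth function. Let $\lambda=|\xi|_t$ be the length of a covector in the metric of that surface. Put $V_0=0$.

We use the factorization of \cite[Propositions 1.1 and 1.2]{LU}, which is local and allows smooth lower-order terms (see also \cite[Section 8]{DKSU}). There are first-order operators $\Lambda_0,\Lambda_1,\Lambda_2,\Lambda_e$ with principal symbol $\lambda$ such that
\begin{equation}\label{ric}
\Lambda_j'=\Lambda_j^2-H\Lambda_j+\Delta_t+k^2+V_j,\qquad
\Lambda_e'=-\Lambda_e^2-H\Lambda_e-\Delta_t-k^2 .
\end{equation}
If $w\in H^1$ solves $(\Delta+k^2+V_j)w=0$ for small $t>0$, then $w'+\Lambda_jw$ is smooth on $\Sigma$. If $w\in H^1$ solves $(\Delta+k^2)w=0$ for small $t<0$, then $w'-\Lambda_ew$ is smooth on $\Sigma$.

Put $A_j=\Lambda_j+\Lambda_e$ and $R_j=A_j^{-1}(\Lambda_0-\Lambda_j)$, which has order at most $-1$. By \eqref{ric},
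\[
A_j'=A_j\Lambda_j-(\Lambda_e+H)A_j+V_j .
\]
So $Y=I+R_j=A_j^{-1}A_0$ satisfies $Y'=Y\Lambda_0-\Lambda_jY-A_j^{-1}V_jY$. Since $\Lambda_jY=A_0-\Lambda_eY$ and $A_j^{-1}=YA_0^{-1}$, this becomes
\begin{equation}\label{R}
\mathcal LR_j:=\Lambda_eR_j+R_j\Lambda_0-R_j'=(I+R_j)A_0^{-1}V_j(I+R_j).
\end{equation}

We claim that
\begin{equation}\label{Q}
Q:=R_1-cR_2\quad\text{is smoothing at }t=0 .
\end{equation}
Take $\varphi\in L^2(\Sigma)$ with compact support, and use $u=\int_\Sigma\Phi_k^z\varphi(z)\,ds(z)\in H^1_{\rm loc}$ as incident field. The map $z\mapsto\Phi_k^z$ is continuous into $L^2_{\rm loc}$. Hence Lemma \ref{red}(i) extends to $z\in\ov\Om$, and with \eqref{rep} it gives
\[
u_1^s(x)-cu_2^s(x)=cT_2(u,\Phi_k^x-\Phi_{k_2}^x),\qquad x\in\Om .
\]
The right-hand side is smooth on $\R^3$. Let $p$ and $q_j$ be the traces of $u$ and $u_j^s$ on $\Sigma$. Then $q_1-cq_2$ is smooth. Since $u_j^s\in H^2_{\rm loc}$, computing $(u+u_j^s)'$ at $t=0+$ in two ways gives
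\[
-\Lambda_0p+\Lambda_eq_j=-\Lambda_j(p+q_j),\qquad\text{that is,}\qquad q_j=R_jp,
\]
modulo smooth functions. So $Qp$ is smooth. Here $p$ is the image of an arbitrary $\varphi$ under the single-layer operator, which is elliptic. This proves \eqref{Q}.

\emph{Step 2: a two-term calculus.} Expand symbols into homogeneous terms in $\xi$ and into Taylor series in $t$. Give a term $t^ib(y,\xi)$, with $b$ homogeneous of degree $l$, the \emph{weight} $l-i$. For an operator of finite order, the part of any given weight is a polynomial in $t$. Say that an operator has \emph{type $w$} if its symbol has no terms of weight greater than $w$ and its part of weight $w$ is even in $\xi$. For operators of type $w$, write $\doteq$ for equality modulo terms of weight at most $w-2$ and odd terms of weight $w-1$.

Each $\xi$-derivative in the composition formula lowers the weight by one and reverses parity. So, up to $\doteq$, composition is multiplication of symbols. The terms of degree one in \eqref{ric} show that the even parts of the degree-zero symbols of $\Lambda_0$ and $\Lambda_e$ are $\pm\frac12(\lambda'/\lambda+H)$, with opposite signs. Therefore
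\[
A_0\doteq\mu:=\mu_0(1+\kappa t),\qquad\mathcal L\doteq\mu-\pa_t,\qquad
\mu_0:=2\lambda|_{t=0},\quad\kappa:=(\lambda'/\lambda)|_{t=0}.
\]
Up to a sign convention, $\kappa(y,\xi)$ is the normal curvature of $\Sigma$ in the direction $\xi$.

The operator $\mu_0-\pa_t$ is injective on polynomials in $t$ and preserves parity in $\xi$. So if $R$ has finite order and $\mathcal LR$ has type $w$, then $R$ has type $w-1$. The function $E=(1-\frac12\kappa\mu_0t^2)e^{-\mu_0t}$ satisfies $E'\doteq-\mu E$. Hence
\begin{equation}\label{int}
(RE)'\doteq-(\mathcal LR)E,\qquad R|_{t=0}\doteq\int_0^\infty(\mathcal LR)E\,dt,
\end{equation}
where the integral is applied to the two leading polynomial parts of the symbol.

\emph{Step 3: the two leading terms of $Q$.} By \eqref{R}, $R_j$ has type $-N-2$ and $\mathcal LR_j\doteq\mu^{-1}V_j$. Put $W=V_1-cV_2$. In $\mathcal LQ$, the term free of $R_1,R_2$ is $A_0^{-1}W$. The terms linear in $R_j$ have type $-2N-3$, and those quadratic in $R_j$ have weight at most $-3N-5\le-2N-5$.

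If $W=w(y)t^M+O(t^{M+1})$ with $w\not\equiv0$ and $M<2N+2$, then by \eqref{int} the principal symbol of $Q|_{t=0}$ is $M!\,w\mu_0^{-M-2}$. This contradicts \eqref{Q}. Hence $W=O(t^{2N+2})$, and in particular $a_1=ca_2$. Now \eqref{Q} and \eqref{int} give
\[
0\doteq\int_0^\infty\mu^{-1}(W+2V_1R_1-2cV_2R_2)E\,dt .
\]
Let $J_j(t)=\int_0^t\mu^{-1}V_j\,ds$, so that $(R_jE)'\doteq-J_j'E$. Two integrations by parts give
\[
\int_0^\infty2J_j'R_jE\,dt\doteq\int_0^\infty2J_jJ_j'E\,dt\doteq\int_0^\infty\mu J_j^2E\,dt .
\]
Thus
\begin{equation}\label{P}
0\doteq\int_0^\infty\mu^{-1}PE\,dt,\qquad
P:=W+(\mu J_1)^2-c(\mu J_2)^2\doteq p_0t^{2N+2}+p_1t^{2N+3}.
\end{equation}
To find $p_0$ and $p_1$, note that
\[
\mu J_j\doteq\int_0^tV_j(s)\,ds+\kappa\int_0^t(t-s)V_j(s)\,ds,\qquad a_1^2-ca_2^2=c(c-1)a_2^2 .
\]
If $w_0(y)$ is the coefficient of $t^{2N+2}$ in $W$, we obtain
\[
p_0=w_0(y)+\frac{c(c-1)a_2^2}{(N+1)^2},\qquad
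p_1=b(y)+\frac{2c(c-1)a_2^2}{(N+1)^2(N+2)}\,\kappa(y,\xi),
\]
where $b$ does not depend on $\xi$. The term of degree $-2N-4$ in \eqref{P} gives $p_0=0$. The term of degree $-2N-5$ then gives $p_1=0$.

Choose $y$ with $a_2(y)\ne0$. If $y$ is not umbilical, then $\kappa(y,\xi)$ depends on $\xi$, and $p_1=0$ forces $c=1$. If $V_1,V_2$ are constant, then $w_0=0$, and $p_0=0$ forces $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
A point of $\pa\Om$ which is a regular point of one boundary lies on the other boundary as well. Otherwise the other contrast would vanish near it, and Lemma \ref{local} would give $a_1=a_2=0$, a contradiction.

Let $x_0\in\pa\Om$ be regular for both media. By the preceding observation, $\pa\Om\subset\pa D_1\cap\pa D_2$ near $x_0$. If $U$ is a small neighbourhood of $x_0$ with $U\se\ov{D_j}$ connected, this set meets $\Om$ but not $\pa\Om$, so it lies in $\Om$. Thus near $x_0$ the set $\Om$ is the exterior of both $D_1$ and $D_2$. Lemma \ref{local} therefore applies to every small piece of $\pa D_1$ near $x_0$.

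In case (a) it follows that $\pa\Om=\pa D_1=\pa D_2$. This compact surface is not a union of spheres, so it contains an open piece without umbilical points. Hence $c=1$.

In cases (b) and (c), a point of $\ov{D_1}\cup\ov{D_2}$ at maximal distance from the origin lies on $\pa\Om$ and is regular for one medium. So it lies on both boundaries. It follows that every outermost point of $D_1$ lies on $\pa\Om$ and is an outermost point of $D_2$. In case (c), Lemma \ref{local} gives $c=1$ at once. In case (b), the boundary is not spherical near the given point, and it cannot be planar near an outermost point. So it has nonumbilical points arbitrarily close by, and again $c=1$.

By Lemma \ref{red}(ii), $u_1^\infty=u_2^\infty$ on $\Sp^2\times\Sp^2$. The far-field pattern for all directions at a fixed wave number determines $n\in L^\infty(\R^3)$ \cite[Theorem 6.26]{Kirsch}. Hence $n_1=n_2$.
\end{proof}

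\begin{remark}
In \cite[Theorem 4.1]{XZZ2} the outermost point lies on the homogeneous reference ball, and the eigenvalue hypothesis there guarantees $u_1^\infty(\cdot,d_0)\not\equiv0$. That theorem is therefore a special case of (c).
\end{remark}

\section{Uniqueness for inverse scattering by locally rough surfaces}\label{lrs}

Let $\G_j$ be the graph of a compactly supported $h_j\in C^2(\R^2)$, $j=1,2$, and let $B_R$ contain the nonflat parts of both surfaces.

\begin{theorem}\label{lt}
Let each of $\G_1,\G_2$ be either sound-soft or sound-hard, and let $h_1\not\equiv0$. If condition (H) holds, then $\G_1=\G_2$ and the two surfaces are of the same type.
\end{theorem}

\begin{proof}
If $u_1^\infty(\cdot,d_0)\equiv0$, then $\B e_{d_0}=0$ on $\G_1$. For either boundary condition this implies $\sin(kd_{0,3}h_1)=0$; in the sound-hard case, divide by the horizontal exponential and take the real part. By continuity $h_1\equiv0$, which is excluded. So Lemmas \ref{phase} and \ref{red} apply. As noted in Section \ref{sec2}, the two surfaces have the same type.

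Let $G_1$ and $G_2$ be the Green's functions of the regions above $\G_1$ and $\G_2$, for the wave numbers $k$ and $k_2$. They are symmetric in their arguments. Put $Z^z(x)=Z(x,z):=(\Psi_k-\Psi_{k_2})(x,z)$, which is an entire solution in each variable. For $x,z$ in the upper half-space outside $\ov{B_R}$, Lemma \ref{red}(i) and \eqref{rep} give
\[
(G_1-\Psi_k)(x,z)=cT_2(\Psi_{k_2}^z+Z^z,\Psi_{k_2}^x+Z^x).
\]
Expanding the right-hand side, we obtain
\begin{equation}\label{G}
G_1-cG_2=(1-c)\Psi_k+c\rho,
\end{equation}
where, with fields scattered by $\G_2$,
\[
\rho(x,z):=Z^z(x)+(Z^z)^s(x)+(Z^x)^s(z)+T_2(Z^z,Z^x).
\]
Each term in \eqref{G} solves the Helmholtz equation in each variable. By unique continuation, first in $x$ and then in $z$, \eqref{G} holds for all $x,z$ above both surfaces with $x\ne z,z'$.

Suppose the open set $\{h_1>h_2\}$ is nonempty, and let $x\in\G_1$ lie over it. The functions $\rho$ and $G_2-\Phi_k$ are smooth near $(x,x)$. By \eqref{G} and the boundary condition for $G_1$, the quantity
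\begin{equation}\label{b}
\B_x\bigl\{\Phi_k(x,z)+\epsilon(1-c)\Phi_k(x,z')\bigr\},\qquad z=x+t\nu(x),
\end{equation}
stays bounded as $t\downarrow0$. If $x$ can be chosen with $x_3\ne0$, then the second term in \eqref{b} is bounded and the first is not. Otherwise $\G_1$ is flat near $x$ and $\B_x\Psi_k(x,z)=0$. Then \eqref{b} equals $c\,\B_x\Phi_k(x,z)$, which is again unbounded. Hence $h_1\le h_2$. The argument does not depend on the signs of the wave numbers, so exchanging the indices gives $h_1=h_2$.

Now take $x\in\G_1=\G_2$ with $x_3\ne0$, and apply $\B_x$ to \eqref{G}. It annihilates $G_1$, $G_2$ and $Z^z+(Z^z)^s$. The other two terms of $\B_x\rho$ stay bounded as $z\to x$, because fields scattered from entire solutions are continuous up to the surface. So $(1-c)\B_x\Phi_k(x,z)$ stays bounded, which forces $c=1$. By Lemma \ref{red}(ii) no replacement was made, and the original surfaces coincide.
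\end{proof}

\section{Conclusion}\label{con}

For Lipschitz obstacles and for sound-soft or sound-hard locally rough surfaces in $\R^3$, phaseless far-field data at one frequency determine both the geometry and the boundary condition, with no reference object. The same holds for the refractive index under the boundary hypotheses of Theorem \ref{mt}. When \eqref{nd} holds, the single family of data in \eqref{m=} suffices.

The medium problem remains open in full generality. Theorem \ref{mt} does not cover contrasts without regular boundary points, such as the merely measurable sign-definite ones allowed in \cite{XZZ1}. Nor does it cover a ball whose index is nonconstant near the boundary. The curvature argument has no direct analogue in two dimensions. Rough surfaces with an impedance or transmission condition also remain to be treated.

\end{document}
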